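\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\dEsc}{\delta_{\mathrm{Esc}}}
\newcommand{\cinv}{c_{\mathrm{inv}}}
\newcommand{\mass}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Convergence towards expanding fronts for solutions stable at infinity
of gradient systems, without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
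\maketitle

\begin{abstract}
Parabolic gradient systems $u_t=-\nabla V(u)+\Delta u$ are considered, in any
space dimension $d\ge2$ and any state dimension. For a generic coercive
potential $V$, the invasion of a stable equilibrium is described for
\emph{every} solution stable at infinity whose invasion speed $c$ is positive.
No symmetry is assumed, and the front selected by the solution need be neither
the fastest one nor stable. The convex hull of the invaded region is the ball of
radius $ct$, up to an error smaller than every positive power of $t$. Along
almost every ray, the solution converges to a single bistable travelling front,
located at $ct-\frac{d-1}{c}\log t$ plus a constant depending on the ray. For
potentials with two wells, the solution converges in the mean to the deeper well
throughout the ball. The proof rests on a frequency function, which is shown to
be almost monotone although the underlying energy has no sign.
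\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the invasion of a stable state in parabolic systems
\begin{equation}\label{syst}
u_t=-\nabla V(u)+\Delta u ,
\end{equation}
where $x\in\R^d$ with $d\ge2$, $u(x,t)\in\R^{\dst}$, and the potential $V$ is of
class $\mathcal C^2$. In general such a system obeys no comparison principle. It
has instead many formal Lyapunov functions: for every velocity $p$ in $\R^d$,
\begin{equation}\label{formal}
\frac{d}{dt}\int e^{p\cdot(x-pt)}\Bigl(\frac12|\nabla u|^2+V(u)\Bigr)dx
=-\int e^{p\cdot(x-pt)}\,|u_t+p\cdot\nabla u|^2\,dx .
\end{equation}

These weighted energies go back to Fife and McLeod \cite{FM}. Their use as a
substitute for comparison arguments was developed in particular by Muratov
\cite{Mur} and by Gallay and Risler \cite{GR}. With their help Risler determined,
for a generic potential, the behaviour of all bistable solutions on the line
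\cite{R1} and of all \emph{radially symmetric} solutions stable at infinity in
$\R^d$ \cite{R2}. A solution of the latter kind approaches a stack of bistable
fronts moving outwards, with a stationary solution at the centre. The positions
of the fronts are obtained in \cite{R2} up to $o(t)$, and their logarithmic
correction is left there as a question. Without symmetry, Risler proved a
dichotomy \cite{R3}: either the invasion speed vanishes and $u_t$ tends to $0$
uniformly, or this speed is positive and the energy tends to $-\infty$. In the
second case the shape of the invaded region and the profile of the solution are
not described. Stability results for planar fronts of systems (see \cite{dRvW})
concern solutions that start near a spectrally stable front.

Much more is known for scalar equations. Spreading at the same speed in all
directions is due to Aronson and Weinberger \cite{AW}, the asymptotic roundness of
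level sets to Jones \cite{Jon}, and the logarithmic delay to Uchiyama \cite{Uch}.
Roussier \cite{Rou} showed that a bounded shift depending on the direction may
persist. Convergence to fronts with such a shift was proved by Du and Matano
\cite{DM} and by Roquejoffre and Roussier-Michon \cite{RR}. The global results
among these rely on the comparison principle.

The goal of this paper is to obtain the corresponding description for gradient
systems. For a generic potential, every invading solution is shown to converge,
along almost every ray, to a single front with the delay $\frac{d-1}{c}\log t$
(Theorem~\ref{thm}). Thus, as far as the outermost front is concerned, the
symmetry assumption of \cite{R2} is removed and the question on the position of
the front is answered. When $V$ has two wells, the behaviour of the solution at
scale $t$ follows in the whole space (Corollary~\ref{cor}). When $V$ has more
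wells, further fronts may follow the first one; these are not studied here.

Near its leading edge, the solution will be viewed as a map from a hyperplane or
a sphere into the space of one-dimensional profiles. This map follows a flow of
Ginzburg--Landau type, whose potential $W$ is the one-dimensional weighted energy.
The main difficulty is that $W$ \emph{has no sign}, since faster fronts than the
selected one may exist. Moreover the leading edge may carry defects, near which
the solution resembles no front at all. The proof has four steps.
\begin{itemize}
\item Up to the dissipation, the integral of $W$ is at most an arbitrarily small
fraction of the transverse Dirichlet energy (Section~\ref{sec:static}). For
nonnegative potentials, the vanishing of the potential energy is a known
consequence of Struwe's monotonicity formula \cite{Str,LW}. Here this formula is
combined with a Hardy inequality of capacitary type.
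\item Because of this inequality, the expansion of the leading edge forces its
speed to approach $c$ at a definite rate. Roundness follows
(Section~\ref{sec:round}).
\item On the expanding sphere, a frequency function in the manner of Almgren and
Poon \cite{Poo} is almost monotone. This gives convergence on almost every ray,
either to a front or to the invaded state (Section~\ref{sec:cv}).
\item The second possibility is excluded by showing that a large frequency must
drop on a fixed proportion of directions (Section~\ref{sec:ae}). This idea is
borrowed from the study of nodal sets \cite{DF,Log}.
\end{itemize}

\section{Assumptions, notation, and statement of the results}

Throughout, $n=d-1$, $\Sph$ is the unit sphere of $\R^d$, and $B(r)$ is the closed
ball of radius $r$ centred at the origin.

\subsection{Semi-flow and coercivity hypothesis}

The potential is assumed to satisfy
\begin{equation}\label{coerc}\tag{H$_{\text{coerc}}$}
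\liminf_{|u|\to+\infty}\frac{u\cdot\nabla V(u)}{|u|^2}>0 .
\end{equation}
Then every bounded continuous initial condition gives a global solution, which
eventually takes its values in a ball depending only on $V$. The functions $u$,
$\nabla u$, $\nabla^2u$ and $u_t$ are bounded and uniformly H\"older continuous
for $t\ge1$; see \cite{R3}.

\subsection{Minimum points and solutions stable at infinity}

Let $\mathcal M$ be the set of critical points of $V$ with positive definite
Hessian. For $m$ in $\mathcal M$, let us fix positive quantities $\dEsc$ and
$\lambda$ such that $D^2V(v)\ge\lambda$ whenever $|v-m|\le\dEsc$. Following
\cite{R2,R3}, a solution is \emph{stable close to $m$ at infinity} if
$\limsup_{|x|\to\infty}|u(x,t)-m|$ tends to $0$ as $t\to+\infty$. Its
\emph{invasion speed} and its \emph{Escape set} are
\[
\cinv[u]=\inf\Bigl\{c>0:\sup_{|x|\ge ct}|u(x,t)-m|\to0\Bigr\},\qquad
\Sigma(t)=\{x:|u(x,t)-m|\ge\dEsc\}.
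\]
It is proved in \cite{R3} that $\cinv[u]$ is finite, and that
$\sup_x|u_t(x,t)|\to0$ if $\cinv[u]=0$.

\subsection{Travelling fronts and generic hypotheses}

For $c>0$ and $m\in\mathcal M$, let $\Phi_c(m)$ be the set of nonconstant bounded
solutions of
\[
\phi''+c\phi'=\nabla V(\phi)\quad\text{on }\R,\qquad\phi(+\infty)=m .
\]
Hypothesis (G) is the requirement that, for all such $c$ and $m$, every $\phi$ in
$\Phi_c(m)$ has the following three properties.
\begin{description}
\item[(H$_{\text{bist}}$)] $\phi$ tends at $-\infty$ to a point $m_\phi$ of
$\mathcal M$.
\item[(H$_{\text{simple}}$)] Every solution of $w''+cw'=D^2V(\phi)w$ in
$L^2(e^{c\xi}d\xi)$ is a multiple of $\phi'$.
\item[(H$_{\text{speeds}}$)] $\Phi_c(m_\phi)$ is empty.
\end{description}
The linearized operator is allowed to have unstable eigenvalues. Note that
\begin{equation}\label{gap}
c\int_\R|\phi'|^2=V(m)-V(m_\phi).
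\end{equation}

\subsection{Main result}

\begin{theorem}[convergence towards an expanding front]\label{thm}
Assume that $V$ satisfies \eqref{coerc} and \textup{(G)}. Let $u$ be a solution of
\eqref{syst} which is stable close to $m$ at infinity, and assume that
$c=\cinv[u]$ is positive. Then $\Phi_c(m)$ is nonempty, it consists of the
translates of finitely many profiles, and the following conclusions hold.
\begin{enumerate}
\item There exists $C$ such that, for every $\varepsilon>0$ and every large enough
$t$,
\[
B(ct-t^\varepsilon)\subset\operatorname{conv}\Sigma(t)\subset B(ct+C\log t).
\]
\item For almost every $\omega$ in $\Sph$ there exists $\phi_\omega$ in
$\Phi_c(m)$ such that, for every $L>0$,
\[
\sup_{\xi\ge-L}\Bigl|u\Bigl(\bigl(ct-\tfrac{d-1}{c}\log t+\xi\bigr)\omega,\,t\Bigr)
-\phi_\omega(\xi)\Bigr|\to0\quad\text{as}\quad t\to+\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
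Hypothesis (G) is used only for the pair $(c,m)$ under consideration.

The words ``almost every'' cannot be removed. Take an even scalar potential with
five critical points, all nondegenerate, the minima being $0$ (local only) and
$\pm1$ (global). It satisfies (G). Take an initial condition which is odd in
$x_1$, compactly supported, nonnegative for $x_1>0$, and equal to $1$ on a large
ball. The solution has a positive invasion speed, and vanishes on $\{x_1=0\}$ for
all time.
\end{remarks}

\subsection{Additional results}

\begin{proposition}[energy behind the front]\label{prop:wake}
Under the assumptions of Theorem~\ref{thm},
\[
\limsup_{t\to+\infty}\frac1{|B(ct)|}\int_{B(ct)}\Bigl(\frac12|\nabla u|^2+V(u)\Bigr)dx
\le\frac1{|\Sph|}\int_\Sph V(m_{\phi_\omega})\,d\omega .
\]
\end{proposition}

\begin{corollary}[potentials with two wells]\label{cor}
Assume that $V$ satisfies \eqref{coerc} and \textup{(G)}, that
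$\mathcal M=\{m_-,m_+\}$, and that $m_-$ is the only global minimum point. For
every solution stable at infinity, one of the following holds.
\begin{enumerate}
\item The invasion speed is zero and $u_t$ tends to $0$ uniformly.
\item Theorem~\ref{thm} applies with $m=m_+$, the fronts $\phi_\omega$ connect
$m_-$ to $m_+$, and $y\mapsto u(ty,t)$ converges in $L^1_{\mathrm{loc}}(\R^d)$ to
the function equal to $m_-$ on $B(c)$ and to $m_+$ elsewhere.
\end{enumerate}
\end{corollary}

\begin{proposition}[genericity]\label{prop:gen}
Hypothesis \textup{(G)} holds on a residual subset of
$\mathcal C^2(\R^{\dst},\R)$, for the topology of uniform convergence of $V$,
$\nabla V$ and $D^2V$.
\end{proposition}

\section{Preliminaries}

Until Section~\ref{sec:proofs} the assumptions of Theorem~\ref{thm} are in force,
with $m=0$ and $V(0)=0$, and $\Phi$ stands for $\Phi_c(0)$. The letter $C$ denotes
positive constants that may depend on $V$, $d$ and $u$.

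\subsection{Decay ahead of the Escape set}

\begin{lemma}[exponential tail]\label{lem:tail}
Let $c_1>0$, $a\ge0$, $t_0\ge1$, and assume that $\Sigma(t)\subset B(c_1t+a)$ for
$t_0\le t\le t_1$. Then, for $t_0+1\le t\le t_1$, with $C$ independent of $a$,
$t_0$ and $t_1$,
\[
|u|+|\nabla u|+|\nabla^2u|\le C\bigl(e^{-\lambda(t-t_0)}+e^{-c_1(|x|-c_1t-a)}\bigr).
\]
\end{lemma}

\begin{proof}
On the half-space $x\cdot\omega>c_1t+a$, the function $|u|$ is at most $\dEsc$ and
is a subsolution of $w_t=\Delta w-\lambda w$. It therefore lies below the
supersolution $\dEsc(e^{-\lambda(t-t_0)}+e^{-c_1(x\cdot\omega-c_1t-a)})$. Both $u$
and $\nabla u$ solve linear heat systems with bounded zero-order coefficients, so
interior gradient estimates give the remaining bounds.
\end{proof}

By this lemma and the definition of $c$,
\begin{equation}\label{limsup}
\limsup_{t\to+\infty}\ \sup_{x\in\Sigma(t)}|x|/t=c .
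\end{equation}
Moreover, writing $\varrho=|x|-ct$, for every $\eta>0$ and for large $t$,
\begin{equation}\label{tail}
|u|+|\nabla u|\le C_\eta\min\bigl(1,\ e^{-\lambda t}+e^{-c(\varrho-\eta t)}\bigr).
\end{equation}

\subsection{One-dimensional profiles}

Let $b$ be a small real quantity and $\gamma=c-b$. For functions of $\xi\in\R$,
let
\[
\ps vw=\int_\R e^{\gamma\xi}v\cdot w\,d\xi,\qquad\|v\|^2=\ps vv,\qquad
\|v\|_1=\|v\|+\|v'\|,
\]
\[
W(v)=\int_\R e^{\gamma\xi}\Bigl(\frac12|v'|^2+V(v)\Bigr)d\xi,\qquad
A(v)=-v''-\gamma v'+\nabla V(v).
\]
The corresponding Hilbert space is $L^2_\gamma$. A profile $v$ is
\emph{admissible} if $v,v',v''$ are in $L^2_\gamma$ and $|v|+|v'|\le\Lambda$. The
bound $\Lambda$ is arbitrary but fixed, and constants may depend on it. Integration
by parts gives $\ps v{v'}=-\frac\gamma2\|v\|^2$ and
\begin{equation}\label{basic}
\|v\|\le\frac2\gamma\|v'\|,\qquad\|v'\|\le C(\|v\|+\|A(v)\|),\qquad
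\ps{A(v)}{v'}=-\gamma W(v).
\end{equation}
A translation in $\xi$ multiplies $W$ and all scalar products by the same factor.

Let $\phi\in\Phi$. By \eqref{coerc}, $\phi$ and $\phi'$ are bounded independently
of $\phi$. Since $D^2V(0)>0$, the function $\phi$ and its first three derivatives
decay at $+\infty$ at an exponential rate larger than $c$. We have
$A(\phi)=b\phi'$, hence $W(\phi)=-\frac b\gamma\|\phi'\|^2$. Let
\[
A_\phi(w)=A(\phi+w)-A(\phi),\quad
Q_\phi(w)=\int_\R e^{\gamma\xi}\Bigl(\frac12|w'|^2+V(\phi+w)-V(\phi)-\nabla V(\phi)\cdot w\Bigr)d\xi ,
\]
so that
\begin{equation}\label{expand}
W(\phi+w)=-\frac b\gamma\|\phi'\|^2+b\ps{\phi'}w+Q_\phi(w).
\end{equation}

\begin{lemma}[almost travelling profiles]\label{lem:1d}
Assume that $b\ge0$ and that all profiles below are admissible.
\begin{enumerate}
\item If $b_k\to0$, $v_k\neq0$ and $\|A(v_k)\|=o(\|v_k\|)$, then, after
translations and extraction, $\|v_k-\phi\|_1\to0$ for some $\phi$ in $\Phi$.
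\item For $\phi$ in $\Phi$ there exist $\epsilon_0>0$ and $C$ such that, if
$b\le\epsilon_0$ and $|w|\le\epsilon_0$ on $[-1/\epsilon_0,+\infty)$, then
$\|w\|_1\le C\bigl(\|A_\phi(w)\|+|\ps w{\phi'}|\bigr)$.
\item The set $\Phi$ is finite up to translation. If $b$ is small, then for every
$v$ there exists $\phi$ in $\Phi\cup\{0\}$ with
\begin{equation}\label{dist}
\|v-\phi\|_1\le C(\|A(v)\|+b\|v\|),\qquad\text{and}\qquad
|W(v)|\le C(\|A(v)\|^2+b\|v\|^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $|v|\le\dEsc$ everywhere, then $\ps{A(v)}v\ge\lambda\|v\|^2$. So for large
$k$ there is a last point where $|v_k|=\dEsc$; let us translate it to $0$. Then
$\|v_k'\|^2+\lambda\|v_k\|^2\le\ps{A(v_k)}{v_k}+C$. Thus $\|v_k\|_1$ is bounded
and $\|A(v_k)\|\to0$. A subsequence converges locally uniformly to a bounded
profile $\phi$ of speed $c$, with $|\phi(0)|=\dEsc$ and $\phi,\phi'\in L^2_c$.
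Hence $\phi\in\Phi$. Since $D^2V\ge\lambda$ on the ball of radius $\dEsc$, the
difference $w_k=v_k-\phi$ satisfies
\[
\|w_k'\|^2+\lambda\|w_k\|^2\le\ps{A_\phi(w_k)}{w_k}
+C\int_{-\infty}^0e^{\gamma_k\xi}|w_k|^2\,d\xi\longrightarrow0 .
\]

2. The argument above applies to any point of $\mathcal M$ in place of $0$. By
(H$_{\text{bist}}$) and (H$_{\text{speeds}}$), it shows that for small $b$ and
every admissible $w$,
\begin{equation}\label{behind}
\|w\|\le C\|A(m_\phi+w)\| .
\end{equation}
As $\|w'\|\le C(\|w\|+\|A_\phi(w)\|)$, it suffices to bound $\|w\|$. Suppose that
$b_k\to0$, that $w_k\neq0$ tends to $0$ uniformly on each half-line
$[-\ell,+\infty)$, and that
$\|A_\phi(w_k)\|+|\ps{w_k}{\phi'}|=o(\|w_k\|)$. A subsequence of $w_k/\|w_k\|$
converges in $\mathcal C^1_{\mathrm{loc}}$ to a solution of the linearized system
which is in $L^2_c$ and orthogonal to $\phi'$. By (H$_{\text{simple}}$) this limit
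is zero.

Let $\chi_\pm$ be cut-off functions equal to $1$ for $\pm\xi\ge\ell+1$ and to $0$
for $\pm\xi\le\ell$, with $\ell$ large. Pairing $A_\phi(w_k)$ with $\chi_+^2w_k$
and using $D^2V\ge\lambda$ gives $\|\chi_+w_k\|=o(\|w_k\|)$. By the uniform
continuity of $D^2V$ on bounded sets,
$\|A(m_\phi+\chi_-w_k)\|\le(\epsilon(\ell)+o(1))\|w_k\|$, where
$\epsilon(\ell)\to0$ as $\ell\to+\infty$. For large $\ell$ and $k$, \eqref{behind}
gives $\|\chi_-w_k\|\le\frac12\|w_k\|$. The three regions together give a
contradiction.

3. Let $\phi_\sigma=\phi(\cdot-\sigma)$. For $v$ close to $\phi$ in $L^2_\gamma$,
the implicit function theorem provides a unique small $\sigma=\sigma(v)$ with
\begin{equation}\label{modul}
\ps{v-\phi_\sigma}{\phi_\sigma'}=0 .
\end{equation}
By assertions 1 and 2 with $b=0$, every sequence in $\Phi$ has a subsequence made
of translates of a single profile. This proves finiteness. If $\|A(v)\|/\|v\|$ and
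$b$ are small enough, assertion 1, the choice \eqref{modul} and assertion 2 give
the first inequality of \eqref{dist}. Otherwise it holds with $\phi=0$, by
\eqref{basic}. The second inequality then follows from \eqref{expand}.
\end{proof}

\begin{lemma}[mass of a profile]\label{lem:mass}
Let $b=0$. There exists a $\mathcal C^1$ function $\mass$ on $L^2_c$ such that
$\|v\|^2/C\le\mass(v)\le C\|v\|^2$ and $\|\nabla\mass(v)\|\le C\|v\|$, and such
that every admissible $v$ satisfies
\[
\|\nabla\mass(v)+cv'\|\le C\|A(v)\|,\qquad
\bigl|\mass(v)-\|v'\|^2\bigr|\le C\|A(v)\|\bigl(\|v\|+\|A(v)\|\bigr).
\]
\end{lemma}

\begin{proof}
The set $\Phi$ consists of finitely many orbits of the translations, along which
$\|\phi_\sigma\|^2=e^{c\sigma}\|\phi\|^2$. So, for small $\epsilon$, condition
\eqref{modul} associates a unique nearby front $\phi_\sigma$ to every $v$ with
$\dist(v,\Phi)<\epsilon\|v\|$. Let
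\[
\mass(v)=\chi\,\|\phi_\sigma'\|^2+(1-\chi)\|v\|^2,
\]
where $\chi$ is a cut-off function of $\|v-\phi_\sigma\|^2/\|v\|^2$, equal to $1$
near $0$ and supported well inside that neighbourhood. The first two bounds
follow from the behaviour under translation.

If $\|A(v)\|/\|v\|$ is bounded from below, the last two bounds follow from
\eqref{basic}. Otherwise $\chi=1$ near $v$, and
$\|v-\phi_\sigma\|_1\le C\|A(v)\|$. Differentiating \eqref{modul} then gives
\[
\nabla\mass(v)=-\frac{c\,\|\phi_\sigma'\|^2}
{\|\phi_\sigma'\|^2-\ps{v-\phi_\sigma}{\phi_\sigma''}}\;\phi_\sigma' ,
\]
and both bounds follow.
\end{proof}

\subsection{Families of profiles and time derivative of the localized energy}

Let $\X$ be the round $n$-sphere of radius $R\ge1$, or the flat torus
$\R^n/R\mathbb Z^n$. From now on, $\nabla$, $\Delta$, $\dv$ and $\int$ refer to
$\X$ when applied to functions on $\X$, and a prime denotes $\partial_\xi$. Let
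$v(\xi,y)$ be a compactly supported $\mathcal C^2$ function on $\R\times\X$, with
$|v|+|v'|+|\nabla v|\le\Lambda$. The following are functions of $y$:
\begin{gather*}
z=\|v\|,\qquad g=\|v'\|^2,\qquad
\boldsymbol\mu_{ij}=\ps{\partial_iv}{\partial_jv},\qquad
\mu=\operatorname{tr}\boldsymbol\mu,\\
\mathcal E=\tfrac12\mu+W(v),\qquad J=\ps{\nabla v}{v'},\qquad h=\Delta v-A(v).
\end{gather*}
Direct computation and \eqref{basic} give the transverse and the longitudinal
conservation laws
\begin{equation}\label{laws}
\dv(\mathcal EI-\boldsymbol\mu)=-\ps h{\nabla v},\qquad
\gamma\mathcal E=\ps h{v'}-\dv J .
\end{equation}

Given a smooth positive weight $\psi$ on $\X$, let $X=\nabla\log\psi$ and
$Y=h+X\cdot\nabla v$, and let
\[
E=\int\psi\,\mathcal E,\qquad T=\int\psi\,\mu,\qquad G=\int\psi\,g,\qquad
D=\int\psi\|Y\|^2 .
\]
Three relations will be used repeatedly:
\begin{gather}
\int\psi\ps Y{v'}=\gamma E,\label{transl}\\
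\int\psi\|A(v)\|^2\le C\int\psi\bigl((1+|X|^2)\mu+\|h\|^2\bigr),\label{cacc}\\
\int\psi|X|^2z^2\le4T-2\int\psi\,z^2\dv X .\label{hardyX}
\end{gather}
The first is the integral of the second law \eqref{laws}. For the second, write
$\|A\|^2=\ps A{\Delta v}-\ps Ah$, integrate by parts, and use
$\ps{\nabla A(v)}{\nabla v}\ge-C\mu$ (after smoothing $v$). For the third, write
$\psi|X|^2=\nabla\psi\cdot X$, integrate by parts, and use $|\nabla z|^2\le\mu$.

Assume now that $v$ and $\psi$ depend on time, with $v_t=h+bv'+k$ and
$\psi_t=-\Delta\psi$. The first law \eqref{laws}, tested against $\nabla\psi$,
gives
\[
\int\psi_t\,\mathcal E=-\int\psi\,\nabla X:\boldsymbol\mu-\int\psi\ps Y{X\cdot\nabla v}.
\]
Also $\int\psi\,\mathcal E_t=-\int\psi\ps Y{v_t}$. Together with \eqref{transl},
this yields the following version of the monotonicity formula of Struwe and
Hamilton \cite{Str,Ham2}:
\begin{equation}\label{dE}
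\dot E=-D-\int\psi\,\nabla X:\boldsymbol\mu-b\gamma E-\int\psi\ps Yk .
\end{equation}
Similarly, for every $\mathcal C^1$ function $F$ on $L^2_\gamma$,
\begin{equation}\label{dM}
\frac d{dt}\int\psi F(v)=\int\psi\ps{\nabla F(v)}{Y+bv'+k}.
\end{equation}

\subsection{Heat kernels}

Let $\Gamma_s$ be the heat kernel of $\X$ and $P_s=e^{s\Delta}$. The manifold $\X$
has nonnegative sectional curvature and parallel Ricci tensor. The estimates of Li
and Yau \cite{LY} and of Hamilton \cite{Ham1} therefore give, for all $s>0$, with
$r$ the geodesic distance and with constants depending only on $n$,
\begin{gather}
C^{-1}e^{-r^2/(3s)}\le\min(s,R^2)^{n/2}\,\Gamma_s\le Ce^{-r^2/(5s)},\label{gauss}\\
|\nabla\log\Gamma_s|\le C\Bigl(\frac1{\sqrt s}+\frac rs\Bigr),\qquad
\nabla^2\log\Gamma_s\ge-\frac I{2s}.\label{ham}
\end{gather}
In particular $|\nabla\Gamma_s|\le Cs^{-1/2}\Gamma_{2s}$.

\section{Small dissipation implies small potential energy}\label{sec:static}

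\subsection{Statement}

Time plays no role in this section.

\begin{proposition}[upper bound on the potential energy]\label{prop:static}
For every $\delta>0$ there exists $C_\delta$ such that, if $0\le b\le1/C_\delta$,
$R\ge C_\delta$ and $\sup|X|\le1/C_\delta$, then
\[
E+\frac b\gamma G\le\frac12T+\delta\Bigl(T+bG+\int\psi|X|^2z^2\Bigr)
+C_\delta\int\psi\|h\|^2 .
\]
\end{proposition}

With a large constant in place of $\frac12$, this would follow from
Lemma~\ref{lem:1d} and \eqref{cacc}. The value $\frac12$ is what the next sections
require. Let
\[
q=\mu+\|A(v)\|^2+\|h\|^2 .
\]
By \eqref{basic} and \eqref{dist}, $g\le C(z^2+q)$ and $|W|\le C(q+bg)$.

For $1\le L\le R/2$, let $\overline F(y)$ be the mean of a function $F$ over the
ball of centre $y$ and radius $L$. Let $KF(y)$ be its mean against a fixed smooth
nonnegative radial bump function, rescaled to this ball. Both operations preserve
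integrals. The operator $K$ commutes with $P_s$ and with isometries. Every unit
tangent vector extends to a Killing field of length at most $1$, so that
$|\nabla KF|\le K|\nabla F|$.

\subsection{Estimate away from the defects}

\begin{lemma}[almost planar regions]\label{lem:local}
For every $\delta>0$ there exist $L$, $\epsilon$ and $C_\delta$ such that, if
$0\le b\le\epsilon$ and $R\ge2L$, then at every point where
$\overline q\le\epsilon\,\overline{z^2}$,
\[
K\Bigl(W+\frac b\gamma g\Bigr)\le\delta\,\overline{q+bg}+C_\delta\,\overline{\|h\|^2}.
\]
\end{lemma}

\begin{proof}
Fix $L$, and consider a sequence of configurations on balls of radius $L$, with
$b\to0$, $\overline{z^2}>0$ and $\overline q=o(\overline{z^2})$. It suffices to
prove that, along a subsequence,
\begin{equation}\label{goal}
K\Bigl(W+\frac b\gamma g\Bigr)\le\Bigl(\frac CL+o(1)\Bigr)\overline{q+bg}
+C\Bigl(\overline{\|h\|^2}\ \overline{q+bg}\Bigr)^{1/2},
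\end{equation}
with $C$ independent of $L$ and of the sequence. This inequality is invariant
under translations in $\xi$.

\emph{Decomposition.} By the inequalities of Poincar\'e and Chebyshev, the ball
contains a point $y_0$ with
$\|A(v(y_0))\|^2+\overline{\|v-v(y_0)\|^2}\le C_L\overline q$. By
Lemma~\ref{lem:1d}, after translation and extraction, $w=v-\phi$ satisfies
$\overline{\|w\|^2}\to0$, where $\phi$ is one of finitely many fixed fronts. Write
\[
w=a(y)\phi'+p,\qquad\ps p{\phi'}=0 .
\]
After a further small translation, $\overline a=0$. Since $w$ is uniformly
Lipschitz in $(\xi,y)$, it tends to $0$ uniformly for $\xi\ge-\ell$ and $y$ in the
ball, whatever $\ell$. Since $e^{\gamma\xi}\phi'$ is integrable, $a$ tends to $0$
uniformly, and $p$ has the same property as $w$.

The derivative of $A_\phi$ at $0$ is symmetric and maps $\phi'$ to $b\phi''$. By
dominated convergence it follows that, uniformly in $y$,
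\begin{equation}\label{kernel}
\|A_\phi(w)-A_\phi(p)\|=o(|a|),\qquad\ps{A_\phi(w)}{\phi'}=o(\|w\|).
\end{equation}
Let $\rho=\overline q+b$. Then $\rho\to0$ and $\rho\le C\,\overline{q+bg}$. We have
$\overline{\|A_\phi(w)\|^2}\le C\rho$ and, by Poincar\'e's inequality,
$\overline{a^2}\le C_L\rho$. Assertion 2 of Lemma~\ref{lem:1d}, applied to $p$,
gives eventually
\begin{equation}\label{sizes}
\overline{\|p\|_1^2}\le C\rho,\qquad\overline{\|w\|_1^2}\le C_L\rho .
\end{equation}
By \eqref{expand}, the left-hand side of \eqref{goal} is thus
$K(Q_\phi(w))+o(\rho)$.

\emph{A multiplier.} Near the front, $Q_\phi$ is almost quadratic. Far behind it,
$w$ need not be small, but the equation is almost autonomous. The following
operator uses both facts. Let $\ell\to+\infty$ so slowly that $w\to0$ uniformly
for $\xi\ge-2\ell$. Let $\chi(\xi)\in[0,1]$ be equal to $1$ for $\xi\le-2\ell$ and
to $0$ for $\xi\ge-\ell$, with $|\chi'|\le2/\ell$, and let
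\[
\Pi f=\frac12(1-\chi)f-\frac1\gamma\chi f' .
\]
Integration by parts gives $\ps f{\Pi f}=(\frac12+o(1))\|f\|^2$. Both $\Pi\phi'$
and $\Pi^*\phi'$ differ from $\frac12\phi'$ by $o(1)$ in norm.

Let $F(w)=V(\phi+w)-V(\phi)-\nabla V(\phi)\cdot w$ and
$F_-(w)=V(m_\phi+w)-V(m_\phi)$. On the support of $1-\chi$,
\[
\tfrac12\,w\cdot\nabla F(w)=F(w)+o(|w|^2).
\]
On the support of $\chi$,
\[
F(w)=F_-(w)+o(|w|^2),\qquad\nabla F(w)\cdot w'=(F_-(w))'+o(|w||w'|).
\]
Since $A_\phi(w)=-w''-\gamma w'+\nabla F(w)$, integration by parts in each of the
two terms of $\Pi$ gives $\ps{A_\phi(w)}{\Pi w}=Q_\phi(w)+o(\|w\|_1^2)$. By
\eqref{kernel} and \eqref{sizes}, the contribution of $a\phi'$ to $\Pi w$ is
negligible, so that
\[
K(Q_\phi(w))=K\ps{A_\phi(w)}{\Pi p}+o(\rho).
\]

Finally, substitute $A_\phi(w)=\Delta w-h-b\phi'$. The last two terms contribute at
most $C(\rho\,\overline{\|h\|^2})^{1/2}+o(\rho)$. In the first one, integrate by
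parts in $y$. The derivative of the kernel of $K$ contributes at most $C\rho/L$,
by \eqref{sizes}. What remains is the mean of
\[
-\ps{\nabla w}{\Pi\nabla p}=-\ps{\nabla p}{\Pi\nabla p}
-\nabla a\cdot\ps{\Pi^*\phi'}{\nabla p}\le o(1)\,\mu ,
\]
because $\ps{\phi'}{\nabla p}=0$. This proves \eqref{goal}.
\end{proof}

\subsection{A Hardy inequality}

Let $\mathcal B$ be a closed subset of $\X$. Let $\mathsf B_s$ be the Brownian
motion with generator $\Delta$, and $\mathsf T$ its entrance time into
$\mathcal B$. For $S>0$ let
\[
\pi_S(y)=\mathbb E_y\,e^{-\mathsf T/S},\qquad
\mathcal R_S=\int_0^\infty S^{-1}e^{-s/S}P_s\,ds .
\]
Let $P^0_s$ and $\mathcal R^0_S$ be the corresponding operators for the motion
killed on $\mathcal B$. They are symmetric, and $\pi_S=1-\mathcal R_S^01$.
Integrating $(\mathcal R_S-\mathcal R^0_S)F$ and using the strong Markov property
gives
\begin{equation}\label{markov}
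\int\pi_SF=\int\mathbb E_y\bigl[e^{-\mathsf T/S}\,\mathcal R_SF(\mathsf B_{\mathsf T})\bigr]dy .
\end{equation}

The next lemma is a weak form of the capacitary Hardy inequality proved in
Euclidean space by Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}, also by means of
killed Brownian motion. A proof on $\X$ is included.

\begin{lemma}[Hardy inequality at a well chosen scale]\label{lem:hardy}
Let $\zeta\ge0$ be a continuous function in $H^1(\X)$ which vanishes on
$\mathcal B$. Then $\int\pi_S\zeta^2\le S\int|\nabla\zeta|^2$ for every $S$.
Moreover, for every $\kappa$ in $(0,1)$ there exists $S_\kappa$, depending only on
$\kappa$ and $n$, such that
\[
\int\pi_S^2\,\zeta^2\le2\kappa S\int|\nabla\zeta|^2
\quad\text{for some }S\text{ in }[1/\kappa,S_\kappa].
\]
\end{lemma}

\begin{proof}
Outside $\mathcal B$, the function $H=1-\pi_S$ satisfies $0<H\le1$ and
$-\Delta H=\pi_S/S$. The first assertion follows from
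$\int|\nabla\zeta|^2\ge\int\zeta^2(-\Delta H)/H$. It shows that the set
$\{\pi_S\le\kappa\}$ contributes at most $\kappa S\int|\nabla\zeta|^2$ to the
second integral.

Let $\pi_S(y)>\kappa$ and $\alpha\ge4$. The event $\mathsf T\le\alpha S$ has
probability at least $\kappa-e^{-\alpha}$. Since $\Delta r^2\le2n$, the motion
reaches distance $\alpha\sqrt S$ from $y$ before time $\alpha S$ with probability
at most $2n/\alpha$. So, for a large $\alpha=\alpha(\kappa)$, with probability at
least $\kappa/2$ we have both $\mathsf T\le\alpha S$ and
$\dist(y,\mathsf B_{\mathsf T})\le\alpha\sqrt S$. By \eqref{gauss},
\[
(P_{2\alpha S}-P^0_{2\alpha S})\zeta(y)
=\mathbb E_y\bigl[P_{2\alpha S-\mathsf T}\zeta(\mathsf B_{\mathsf T});\ \mathsf T\le2\alpha S\bigr]
\ge P_S\zeta(y)/C_\kappa .
\]
Therefore, on $\{\pi_S>\kappa\}$,
\[
\zeta\le|\zeta-P_S\zeta|+C_\kappa|\zeta-P_{2\alpha S}\zeta|+C_\kappa|\zeta-P^0_{2\alpha S}\zeta| .
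\]
By the spectral theorem,
$\int_0^\infty s^{-2}\int|\zeta-P_s\zeta|^2\,ds=C\int|\nabla\zeta|^2$, and the same
holds for $P^0_s$. Hence
\[
\int_0^\infty\Bigl(\frac1S\int_{\{\pi_S>\kappa\}}\zeta^2\Bigr)\frac{dS}S
\le C_\kappa\int|\nabla\zeta|^2 .
\]
If $S_\kappa$ is large enough, the bracket is at most $\kappa\int|\nabla\zeta|^2$
for some $S$ in $[1/\kappa,S_\kappa]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}

Let $L$ and $\epsilon$ be given by Lemma~\ref{lem:local}, and let
\[
\mathcal B=\{\overline q\ge\epsilon\,\overline{z^2}\},\qquad U=K(\psi W),\qquad
\mathcal T=\int\psi(q+bg+|X|^2z^2),\qquad\mathcal H=\int\psi\|h\|^2 .
\]
We have $\int U=E-T/2$. By \eqref{cacc}, and after renaming $\delta$, it is enough
to prove
\begin{equation}\label{goal2}
\int U+\frac b\gamma G\le C\delta\,\mathcal T+C_\delta\mathcal H .
\end{equation}
The integral is split by means of $\pi_{S/4}$, where $S\ge1$ is chosen below.

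\emph{Outside the defects.} On a ball of radius $L$, the weight $\psi$ varies by a
factor $1+O(L\sup|X|)$. The function $1-\pi_{S/4}$ lies in $[0,1]$ and vanishes on
$\mathcal B$, and $\pi_{S/4}\le\pi_S$. So, if $\sup|X|$ is small,
Lemma~\ref{lem:local} gives
\begin{equation}\label{part1}
\int(1-\pi_{S/4})U+\frac b\gamma G
\le C\delta\,\mathcal T+C_\delta\mathcal H+\frac b\gamma\int\pi_SK(\psi g).
\end{equation}

\emph{Near the defects.} By the first law \eqref{laws}, the field
$\mathbf r=\dv(\psi(\mathcal EI-\boldsymbol\mu))$ satisfies
$\int|\mathbf r|\le\sqrt{\mathcal T\mathcal H}+C\mathcal T\sup|X|$. Test it against
$\nabla\Gamma_s$. Since $\nabla^2\Gamma_s\ge-\Gamma_sI/(2s)$ by \eqref{ham}, this
gives
$\partial_sP_s(\psi\mathcal E)\ge-P_s(\psi\mu)/(2s)-Cs^{-1/2}P_{2s}|\mathbf r|$,
that is,
\[
P_s(\psi W)\le\partial_s\bigl(sP_s(\psi\mathcal E)\bigr)+C\sqrt s\,P_{2s}|\mathbf r| .
\]
The second law \eqref{laws} and the bound $|J|\le\sqrt{\mu g}$ give
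\[
P_s(\psi\mathcal E)\le\frac C{\sqrt s}P_{2s}(\psi\sqrt{\mu g})
+CP_s\bigl(\psi\sqrt g\,(\|h\|+|X|\sqrt\mu)\bigr).
\]
Multiply the first inequality by $4S^{-1}e^{-4s/S}$, integrate by parts in $s$,
insert the second inequality, and apply $K$. The result is the pointwise bound
\[
\mathcal R_{S/4}U\le C\,\mathcal R_SKF,\qquad
F=\psi\sqrt g\,\bigl(\sqrt{\mu/S}+\|h\|+|X|\sqrt\mu\bigr)+\sqrt S\,|\mathbf r| .
\]
Since $F\ge0$, formula \eqref{markov} turns it into
\begin{equation}\label{part2}
\int\pi_{S/4}U\le C\int\pi_SKF .
\end{equation}
The sign of $W$ has played no part here.

\emph{Choice of the scale.} Let $Z=\sqrt{K(\psi z^2)}$ and
$Z_0=C_\delta\sqrt{P_1(\psi q)}$. Take the constant so large that $Z\le Z_0$ on
$\mathcal B$ and $K(\psi q)\le Z_0^2$ everywhere. By the Cauchy--Schwarz inequality
and \eqref{ham},
\[
\int|\nabla Z|^2\le\int|\nabla(\sqrt\psi\,z)|^2\le C\mathcal T,\qquad
\int\bigl(Z_0^2+|\nabla Z_0|^2\bigr)\le C_\delta\mathcal T .
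\]
Apply Lemma~\ref{lem:hardy} to $\zeta=(Z-Z_0)_+$. Since
$K(\psi g)\le C(\zeta^2+Z_0^2)$, there exists $S$ in $[1/\kappa,S_\kappa]$ with
\[
\int\pi_SK(\psi g)\le C_\delta S\,\mathcal T,\qquad
\int\pi_S^2K(\psi g)\le C_\delta\,\kappa S\,\mathcal T ,
\]
where $C_\delta$ does not depend on $\kappa$. By the Cauchy--Schwarz inequality,
the last terms of \eqref{part1} and \eqref{part2} add up to at most
\[
C_\delta\Bigl(\sqrt\kappa+bS_\kappa+\sqrt{S_\kappa}\sup|X|\Bigr)\mathcal T
+C_\delta\sqrt{S_\kappa\mathcal T\mathcal H}.
\]
Choose first $\kappa$ small, and then $b$ and $\sup|X|$ small. This proves
\eqref{goal2}.\qed

\section{Invasion implies roundness}\label{sec:round}

\subsection{Statement}

For $\omega$ in $\Sph$, let us write $x=(ct+\xi)\omega+y$ with $y\perp\omega$.

\begin{proposition}[invasion implies roundness]\label{prop:round}
For large $t$, $\Sigma(t)\subset B(ct+C\log t)$. For every $\varepsilon$ in
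$(0,1/2)$ there exists $C_\varepsilon$ such that, for large $t$ and every
$\omega$, the set $\Sigma(t)$ contains a point with
$|\xi|\le C_\varepsilon t^\varepsilon$ and
$|y|^2\le C_\varepsilon t^{1+\varepsilon}$.
\end{proposition}

\subsection{Set-up and upper bound}

Let $\theta$ be small and positive. Let $\chi$ be a cut-off function supported in
the unit ball of $\R^d$ and equal to $1$ on $B(1/2)$, and let
$v(\xi,y,t)=\chi\bigl((\xi,y)/(\theta t)\bigr)u(x,t)$. For every $b$,
\[
v_t=h+bv'+k ,
\]
where $|k|\le C(|u|+|\nabla u|)$ and $k$ vanishes unless
$\theta t/2\le|(\xi,y)|\le\theta t$. The weights are
\[
\psi=e^{\kappa|y|^2/2},\qquad\Psi=\gamma\xi+\frac\kappa2|y|^2,\qquad
\text{with }\frac1{2t}\le\kappa\le\frac3{5t},
\]
and in this section $M=\int\psi z^2$. On the support of $v$ we have
$|X|\le\theta$. This support may be placed in a large torus, and $\psi$ extended
with $|X|\le C\theta$, so that the previous sections apply.

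On the support of $v$, $\varrho\ge\xi+|y|^2/(2(c+\theta)t)$. Hence, for small
$\theta$ and $b$,
\begin{equation}\label{geom}
\Psi\le\gamma\varrho-\frac{|y|^2}{6t}.
\end{equation}
On the support of $k$, $|\varrho|+2|y|\ge\theta t/2$. Take $c\theta\le\lambda/2$.
By \eqref{tail} and \eqref{geom}, there exist positive quantities $\eta_0$, $b_*$
and $t_*$, independent of $\omega$, with $cb_*\le\eta_0$, such that
\begin{equation}\label{errflat}
\int\psi\|k\|^2\le e^{-4\eta_0t}\qquad\text{for }|b|\le b_*\text{ and }t\ge t_* .
\end{equation}
Since $v$ is uniformly Lipschitz,
\begin{equation}\label{point}
M\ge e^{\Psi}/C\quad\text{at every point where }|v|\ge\dEsc .
\end{equation}

Let $b$ be constant and $\kappa=1/(2t)$. Then $t^{-n/2}\psi$ solves the backward
heat equation. Let $\hat E$, $\hat D$, $\hat M$ be the products of $E$, $D$, $M$
by $t^{-n/2}e^{b\gamma t}$. By \eqref{dE}, \eqref{dM} and \eqref{errflat},
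\[
\frac{d\hat E}{dt}\le-\frac12\hat D+e^{-2\eta_0t},\qquad
\frac d{dt}\hat M^{1/2}\le\hat D^{1/2}+e^{-\eta_0t}.
\]
It follows that, with $C$ independent of $b$ and $\omega$,
\begin{equation}\label{rough}
\hat E(t)\le C-\frac{\hat M(t')}{4t'}\qquad\text{for }t_*\le t'\le t .
\end{equation}

If $b<0$, then \eqref{tail} with $\eta<|b|$ shows that $\hat E(t)\to0$. Thus
$\hat M(t')\le Ct'$. Letting $b$ tend to $0$ gives $M\le Ct^{1+n/2}$ for $b=0$. Let
$x\in\Sigma(t)$ with $|x|\ge ct$, and take $\omega=x/|x|$. For large $t$,
\eqref{limsup} shows that $v=u$ near $x$, and \eqref{point} gives
$|x|\le ct+C\log t$. This proves the first assertion of
Proposition~\ref{prop:round}.

\subsection{Acceleration of the travelling frame}

\begin{lemma}[negative energy persists in an accelerating frame]\label{lem:barrier}
Let $\varepsilon\in(0,1/2)$. Let $\theta$ be small enough, then $b_0>0$ small
enough, and then $t_0$ large enough. Assume that $\hat E(t_0)\le-1$ for $b=b_0$ and
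some direction $\omega$. Then, for $t\ge t_0$, the set $\Sigma(t)$ contains a point
with $|\xi|\le Ct^\varepsilon$ and $|y|^2\le Ct^{1+\varepsilon}$. The constant
depends on $t_0$ but not on $\omega$.
\end{lemma}

\begin{proof}
For $t\ge t_0$ let
\[
b=b_0\Bigl(\frac{t_0}t\Bigr)^{1-\varepsilon},\qquad
\kappa=\frac{\gamma}{2\bigl(\gamma(t_0)t_0+\int_{t_0}^t\gamma\bigr)},\qquad
\vartheta=e^{-K_0bt},\qquad K_0=\frac{c+10}\varepsilon .
\]
For small $b_0$, $\kappa$ lies in the allowed range. We may assume that
$bt\ge b_0t_0\ge1$. At time $t_0$, $E<-\vartheta$. Suppose that $E=-\vartheta$ at a
first later time $t$. Then
\begin{equation}\label{touch}
\dot E\ge-\dot\vartheta=(c+10)\,b\vartheta .
\end{equation}

We have $\dot\gamma=(1-\varepsilon)b/t$ and
$\dot\kappa=\kappa\dot\gamma/\gamma-2\kappa^2$, so that
\[
\partial_te^\Psi=e^{\gamma\xi}(-\Delta\psi+n\kappa\psi)+(\dot\gamma/\gamma)\Psi e^\Psi .
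\]
Let $\mathcal L=\frac12|v'|^2+\frac12|\nabla v|^2+V(v)$ and $\zeta=\Psi-\log M$.
Formula \eqref{dE} becomes
\begin{equation}\label{dEflat}
\dot E=-D-\kappa T-\int\psi\ps Yk
+\Bigl(n\kappa-b\gamma+\frac{\dot\gamma}\gamma\log M\Bigr)E
+\frac{\dot\gamma}\gamma\iint e^\Psi\zeta\,\mathcal L\,d\xi\,dy .
\end{equation}
Since $E\ge-CM$, we have $-\log M\le K_0bt+C$. The fourth term is therefore at most
$(c+1)b\vartheta$. By \eqref{errflat}, the third is at most $D/8+b\vartheta$ if
$K_0b_0\le\eta_0$. For the last one, pairing $Y$ with $\zeta v'$ and integrating by
parts gives
\begin{equation}\label{poho}
\iint e^\Psi\zeta\,\mathcal L=G-E+\frac1\gamma\int\psi\,X\cdot J
+\frac1\gamma\int\psi\ps Y{\zeta v'} .
\end{equation}

Let us show that
\begin{equation}\label{variance}
\int\psi\|\zeta v'\|^2\le2tG+Ct^2D .
\end{equation}
The region $|\zeta|\le\sqrt t$ contributes at most $tG$. Since
$e^\Psi=Me^\zeta$, the region $\zeta\le-\sqrt t$ contributes at most
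$Ct^{d+1}e^{-\sqrt t}M$. For the region $\zeta\ge\sqrt t$, pair $Y$ with
$\chi_1^2v$, where $\chi_1=\min(1,e^{\alpha(\zeta-\sqrt t)})$ and $\alpha>0$ is
small. By \eqref{point}, $v\cdot\nabla V(v)\ge\lambda|v|^2$ wherever $\zeta\ge C$.
Hence
\[
\iint e^\Psi\chi_1^2\bigl(|v'|^2+|v|^2\bigr)\le CD+Ce^{-\alpha\sqrt t}M .
\]
Since $\zeta\le Ct$ and $M\le CG$, inequality \eqref{variance} follows.

Now $|\int\psi X\cdot J|\le\sqrt{TG}$, and $b\sqrt{TG}\le\sqrt b\,(T+bG)$. By
\eqref{variance}, the last term of \eqref{poho} contributes at most
$D/8+Cb^2(G/t+D)$ to $\dot E$. Thus \eqref{dEflat} yields
\begin{equation}\label{almost}
\dot E\le-\frac D2-\frac{1-C\sqrt b}{2t}\,T
+\frac{1-\varepsilon+C\sqrt b}t\,\frac b\gamma G+(c+3)\,b\vartheta .
\end{equation}

Choose $\delta$ small with respect to $\varepsilon$, and then $\theta$ small with
respect to $\delta/C_\delta$. We have $\int\psi\|h\|^2\le2D+2\theta^2T$ and, by
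\eqref{hardyX}, $\int\psi|X|^2z^2\le4T$. So Proposition~\ref{prop:static} gives
\[
\frac b\gamma G\le(1+C\delta)\Bigl(\frac T2+\vartheta+2C_\delta D\Bigr).
\]
Insert this in \eqref{almost}. For small $b_0$ and large $t_0$, the coefficients of
$T$ and $D$ are negative. As $1/t\le b$, we obtain $\dot E\le(c+4)b\vartheta$, in
contradiction with \eqref{touch}.

Thus $E<-\vartheta$ for all $t\ge t_0$. There is consequently a point where
$V(v)<0$ and $\Psi\ge-Ct^\varepsilon$. This point is in $\Sigma(t)$, so that
$\varrho\le C\log t$. Inequality \eqref{geom} gives the bound on $y$, and then the
definition of $\Psi$ gives the bound on $\xi$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:round}]
Let us say that a direction $\omega_1$ is \emph{reached} if there exist
$t_j\to+\infty$ and $x_j\in\Sigma(t_j)$ with $x_j/t_j\to c\omega_1$. By
\eqref{limsup}, some direction is reached.

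Let $\omega_1$ be reached and $|\omega-\omega_1|\le\theta_1$, where $\theta_1$ is
small and depends only on $c$, $\theta$ and $b_0$. For large $j$, the point $x_j$
lies in the region where $v=u$, and its coordinate $\xi$ is at least $-b_0t_j/2$.
By \eqref{point}, $\hat M(t_j)$ grows exponentially when $b=b_0$. By \eqref{rough},
Lemma~\ref{lem:barrier} applies, with the same $t_0$, to all these directions
$\omega$. In particular they are all reached. Since $\Sph$ is connected, every
direction is reached, and finitely many such caps cover $\Sph$.
\end{proof}

\section{Roundness implies convergence}\label{sec:cv}

\subsection{Set-up and statement}

Let $R(t)=ct-\frac nc\log t$, and redefine
\[
v(\xi,\omega,t)=\chi(\xi/t^{1/20})\,u\bigl((R(t)+\xi)\omega,t\bigr),
\]
where $\chi$ is now a cut-off function on $\R$. From now on $b=0$. The manifold
$\X$ is the sphere of radius $R(t)$, parametrized by $\omega\in\Sph$, and integrals
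are taken with respect to $d\omega$. With $r=R+\xi$, we have $v_t=h+k$, where
\[
k=\Bigl(\frac{R^2}{r^2}-1\Bigr)\Delta v+n\Bigl(\frac1r-\frac1{ct}\Bigr)v'+k_0
\]
and $k_0$ comes from the cut-off. The logarithm in $R$ is what makes the second
coefficient integrable in time. Apply Lemma~\ref{lem:tail} with $c_1=c$ and
$a=C\log t$. It shows that $\|k_0\|\le\exp(-t^{1/20}/C)$ for large $t$, and that
the norms of $v$ and of its space derivatives up to order two are $O(t^C)$.

Let $\tau(t)=\int_t^\infty R^{-2}$, and let $\Gamma^\Sph$ be the heat kernel of the
unit sphere. For $\omega_0\in\Sph$ and $a\in[0,1/2]$, let
\[
\psi=\Gamma^\Sph_{\tau+a}(\omega_0,\cdot),\qquad s=R^2(\tau+a).
\]
Then $\psi_t=-\Delta\psi$, and $\psi$ is a multiple of the heat kernel of $\X$ at
time $s$. Note that $R^2\tau\sim t$. For large $t$,
\[
\frac t2\le s\le R^2,\qquad
\frac{\dot s}{2s}=\frac{\dot R}R-\frac1{2s}\in\Bigl[\frac1{4t},\frac2t\Bigr],\qquad
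|X|\le C .
\]
The \emph{mass} $M$, the \emph{frequency} $N$ and the relative dissipation
$\Theta$ are defined by
\[
M=\int\psi\,\mass(v),\qquad\beta=\frac EM,\qquad N=1+s\beta,\qquad
\Theta=\frac{D+T/t}M .
\]
All estimates below hold for large $t$, uniformly in $\omega_0$ and $a$.

\begin{proposition}[almost monotonicity of the frequency]\label{prop:freq}
We have $-t^{-5/2}\le\beta\le t^{-19/20}$, so that $N\ge1/2$. Moreover,
\begin{gather}
\dot N\le o(1)\,N/t\quad\text{as }t\to+\infty,\label{F1}\\
\int_t^{2t}\frac TM\le C\,\frac{tN(t)}{s(t)},\qquad
\int_t^{2t}\Theta\le Ct^{1/20}\,\frac{N(t)}{s(t)},\label{F2}\\
\log\frac{M(t)}{M(t')}=c^2\int_t^{t'}\frac{N-1}s+O(t^{-2/5})
\quad\text{for all }t'\ge t .\label{F3}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:freq}}

\emph{Step 1: time derivatives.} Proposition~\ref{prop:round} with
$\varepsilon=1/100$, together with \eqref{gauss}, gives
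\begin{equation}\label{lowM}
M\ge\exp(-Ct^{1/100}).
\end{equation}
So $k_0$ is negligible with respect to $M$. By \eqref{cacc},
$\int\psi(\|A(v)\|^2+\|\Delta v\|^2)\le Ct\Theta M$. Using also \eqref{basic} and
Lemma~\ref{lem:mass}, we obtain
\begin{equation}\label{kG}
\frac1M\int\psi\|k\|^2\le C\bigl(t^{-9/10}\Theta+t^{-39/10}\bigr),\qquad
\Bigl|\frac GM-1\Bigr|\le C\bigl(\sqrt{t\Theta}+t\Theta\bigr).
\end{equation}
The growth of the sphere adds $-(\dot R/R)T$ to the right-hand side of \eqref{dE}.
By \eqref{ham}, \eqref{kG} and Young's inequality,
\begin{equation}\label{dEs}
\frac{\dot E}M\le-\frac DM-\frac{\dot s}{2s}\frac TM+2t^{-1/4}\Theta+Ct^{-73/20}.
\end{equation}
In \eqref{dM} write $\nabla\mass=-cv'+(\nabla\mass+cv')$ in the term containing
$Y$. Lemma~\ref{lem:mass}, \eqref{transl} and \eqref{kG} give
\begin{equation}\label{dMs}
\Bigl|\frac{\dot M}M+c^2\beta\Bigr|\le C\bigl(\sqrt t\,\Theta+t^{-7/5}\bigr).
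\end{equation}

\emph{Step 2: a differential inequality.} Consider a time at which
$|\beta|\le t^{-9/10}$. Expanding $\int\psi\|Y-c\beta v'\|^2\ge0$ and using
\eqref{transl} gives $D/M\ge c^2\beta^2(2-G/M)$. By \eqref{kG},
$|G/M-1|\le t^{-1/4}+Ct^{5/4}\Theta$. Therefore
\[
c^2\beta^2\le D/M+Ct^{-1/4}\Theta .
\]
Let $D_\perp=(D/M-c^2\beta^2)_+$. Since $\dot\beta=\dot E/M-\beta\dot M/M$, the
inequalities \eqref{dEs} and \eqref{dMs} give
\[
\dot\beta\le-D_\perp-\frac{\dot s}{2s}\frac TM
+C\bigl(t^{-1/4}\Theta+t^{-7/5}|\beta|+t^{-73/20}\bigr).
\]
Now $\Theta\le D_\perp+c^2\beta^2+T/(tM)$. So, whenever $|\beta|\le t^{-9/10}$,
\begin{equation}\label{dbeta}
\dot\beta\le-\frac12D_\perp-(1-Ct^{-1/4})\frac{\dot s}{2s}\frac TM
+t^{-11/10}\bigl(|\beta|+t^{-5/2}\bigr).
\end{equation}

\emph{Step 3: good times.} We claim that every interval $[t,4t]$ contains a time at
which $\Theta\le t^{-39/20}$. By \eqref{transl} and \eqref{kG},
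\[
|\beta|\le C\sqrt{\Theta(1+t\Theta)},
\]
so that $|\beta|\le Ct^{-39/40}$ at such a time. If the claim fails, then
\eqref{dEs} gives, on the whole interval,
\[
\dot E\le-\Theta M/5\le-t^{-39/40}|E|/C .
\]
Since $|E|\le t^C$, both $E(2t)$ and $-E(3t)$ are then at most
$\exp(-t^{1/40}/C)$. But $E(2t)-E(3t)\ge\int_{2t}^{3t}\Theta M/5$, and this
contradicts \eqref{lowM}.

\emph{Step 4: bounds on $\beta$.} The function $t^{-11/10}$ is integrable. So by
\eqref{dbeta}, $\beta$ cannot rise from $Ct^{-39/40}$ to $2Ct^{-39/40}$ within a
time interval $[t,16t]$. Step 3 then gives $\beta\le t^{-19/20}$ for all large $t$.

Suppose that $\beta(t_1)<-t_1^{-5/2}$ for a large $t_1$, and let
$t_2=t_1^{25/9}$. Until time $t_2$, inequality \eqref{dbeta} is valid whenever
$\beta$ is in $[-t_1^{-5/2},-\frac12t_1^{-5/2}]$, and it prevents $\beta$ from
crossing this interval upwards. Thus $\beta\le-\frac12t_2^{-9/10}$ on $[t_1,t_2]$,
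which contradicts Step 3 on $[t_2/4,t_2]$. The bounds on $\beta$ are proved. In
particular \eqref{dbeta} holds for all large $t$, and $|\beta|\le N/s$.

\emph{Step 5: the frequency.} By \eqref{gauss} and \eqref{ham}, at each point
either $|X|\le Ct^{-1/8}$ or $\psi\le\exp(-t^{3/4}/C)$. For every $\delta$ and for
large $t$, Proposition~\ref{prop:static} therefore applies to the weight
$\psi+e^{-\sqrt t}$. By \eqref{lowM}, the added constant and the region where
$\psi$ is exponentially small produce errors smaller than $t^{-10}M$. Up to such
errors, $\int\psi\|h\|^2\le2D+Ct^{-1/4}T$. By \eqref{hardyX} and \eqref{ham},
$\int\psi|X|^2z^2\le4T+CM/s$. Hence
\[
\beta\le\Bigl(\frac12+C\delta\Bigr)\frac TM+\frac{C\delta}s
+2C_\delta\bigl(D_\perp+c^2\beta^2\bigr),
\]
and, for large $t$,
\[
\frac T{2M}\ge\beta-C\delta\,\frac Ns-2C_\delta D_\perp .
\]
Insert this in \eqref{dbeta}. In $\dot N=\dot s\beta+s\dot\beta$ the terms
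$\dot s\beta$ cancel, and the coefficient of $D_\perp$ is negative for large $t$.
What remains is $\dot N\le C\delta N/t$. This proves \eqref{F1}.

Integrating \eqref{dbeta} over $[t,2t]$ now gives
$\int_t^{2t}(D_\perp+T/(tM))\le CN(t)/s(t)$. Also
$\int_t^{2t}\beta^2\le Ct^{1/20}N(t)/s(t)$. This proves \eqref{F2}. Finally
$N/s\le2t^{-19/20}$, so that $\int_t^{2t}\Theta\le Ct^{-9/10}$. Summing
\eqref{dMs} over dyadic intervals proves \eqref{F3}.\qed

\subsection{Convergence}

\begin{corollary}[existence of a limit]\label{cor:limit}
There exists $v_\infty$ such that $v(\cdot,\cdot,t)\to v_\infty$ in
$L^2(\Sph;L^2_c)$. For almost every $\omega$, the profile $v(\cdot,\omega,t)$
converges to $v_\infty(\omega)$ in $L^2_c$, and
$v_\infty(\omega)\in\Phi\cup\{0\}$.
\end{corollary}

\begin{proof}
Take $a=1/2$. Then $\psi$ is bounded above and below, $|X|\le C/t$, and
$s\ge t^2/C$. By \eqref{F1}, $N\le Ct^{1/20}$. By \eqref{F3}, $M$ has a finite
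positive limit, and by \eqref{F2}, $\int_t^{2t}\Theta\le Ct^{-19/10}$. Since
$v_t=Y-X\cdot\nabla v+k$, it follows from \eqref{kG} that
\[
\int_t^{2t}\Bigl(\int_\Sph\|v_t\|^2d\omega\Bigr)^{1/2}\le Ct^{-9/20}.
\]
This is summable over dyadic intervals, which gives the convergence in
$L^2(\Sph;L^2_c)$. By Fubini's theorem, $\|v_t\|$ is integrable in time for almost
every $\omega$. Finally $\int_\Sph\|A(v)\|^2\le Ct\Theta$ tends to $0$ along a
sequence of times. The last assertion follows from \eqref{dist}, the set
$\Phi\cup\{0\}$ being closed in $L^2_c$.
\end{proof}

\section{Almost monotonicity implies nonvanishing}\label{sec:ae}

\subsection{Statement and notation}

A direction where $v_\infty$ vanishes is one in which the invasion falls infinitely
far behind $R(t)$.

\begin{proposition}[nonvanishing of the limit]\label{prop:ae}
For almost every $\omega$, $v_\infty(\omega)\neq0$.
\end{proposition}

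Let $M(\omega,t)$ and $N(\omega,t)$ denote the mass and the frequency for the
centre $\omega$ and $a=0$. Let $M(\omega,\infty)=\mass(v_\infty(\omega))$; by
Corollary~\ref{cor:limit}, this is the limit of $M(\cdot,t)$ in $L^1(\Sph)$. Let
$\ell=\log M$. By \eqref{F3} and the lower bound on $\beta$,
\begin{equation}\label{mono}
\ell(\omega,t')\le\ell(\omega,t)+1\qquad\text{for }t\le t'\le\infty
\end{equation}
(almost everywhere if $t'=\infty$). Distances are now measured on $\Sph$, and
$\mathcal C(\omega,r)$ is the cap of centre $\omega$ and radius $r$. Let us
introduce the regularized square root of the frequency,
\[
\nu(\omega,t)=\sup_{\omega'\in\Sph}
\Bigl(\sqrt{N(\omega',t)}-\sqrt t\,\dist(\omega,\omega')\Bigr).
\]
It is $\sqrt t$-Lipschitz in $\omega$, and $1/2\le\nu^2\le Ct^{1/20}$.

\subsection{Distribution of the mass}

\begin{lemma}[oscillation of the mass]\label{lem:harnack}
For large $t$ and all $\omega,\omega'$,
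\[
|\ell(\omega,t)-\ell(\omega',t)|\le C\bigl(\nu(\omega,t)^2+t\dist(\omega,\omega')^2\bigr).
\]
\end{lemma}

\begin{proof}
The function $M(\cdot,t)$ is the image of $\mass(v)$ by the heat semigroup of
$\Sph$, which commutes with rotations. Hence
$|\nabla_\omega M|\le CR\sqrt{MT}$. Let $\bar\ell$ be the mean of $\ell$ over the
time interval $[t,2t]$. By \eqref{F2},
$|\nabla_\omega\bar\ell|^2\le CtN(\cdot,t)$. By \eqref{F1} and \eqref{F3},
$|\ell(\cdot,t)-\bar\ell|\le CN(\cdot,t)$. It remains to integrate along a
geodesic, on which $\sqrt N\le\nu(\omega,t)+\sqrt t\dist(\omega,\omega')$.
\end{proof}

In the next two lemmas $t$ is large, $\omega_0$ is arbitrary, and
\[
\nu_0=\nu(\omega_0,t),\qquad\mathcal C_0=\mathcal C\bigl(\omega_0,\nu_0/(4\sqrt t)\bigr).
\]
All masses and energies are divided by $M(\omega_0,t)$, so that
$\ell(\omega_0,t)=0$.

\begin{lemma}[the mass stays in place]\label{lem:stay}
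For every $t'$ in $[t,\infty]$, the mean of $M(\cdot,t')$ over $\mathcal C_0$ is at
least $\exp(-C\nu_0^2)$.
\end{lemma}

\begin{proof}
Let $a=\kappa/t$ with $\kappa$ small. Let $M_a$, $E_a$, $N_a$ and $s_a$ be the
quantities associated with $\omega_0$ and $a$. By the semigroup property, $M_a$ and
$E_a$ are the averages of $M(\omega,\cdot)$ and $E(\omega,\cdot)$ against
$\Gamma_a^\Sph(\omega_0,\omega)\,d\omega$.

Let $r=\dist(\omega_0,\omega)$. By Lemma~\ref{lem:harnack} and \eqref{mono},
$M(\omega,t')\le\exp(C(\nu_0^2+tr^2))$. By \eqref{gauss}, for small $\kappa$,
\begin{equation}\label{far}
\int_{\Sph\setminus\mathcal C_0}\Gamma^\Sph_a(\omega_0,\omega)\,
(1+\nu_0^2+tr^2)\,M(\omega,t')\,d\omega\le e^{-\nu_0^2/(100\kappa)} .
\end{equation}
Until $\kappa$ is fixed, constants do not depend on it.

Lemma~\ref{lem:harnack} gives $M_a(t)\ge\exp(-C\nu_0^2)$. Moreover
$E(\omega,t)\le Ct^{-1}(\nu_0^2+tr^2)M(\omega,t)$ and $s_a(t)\le Ct$. With
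\eqref{far}, this gives $N_a(t)\le C\nu_0^2$. By \eqref{F1},
$N_a(t')\le C\nu_0^2\sqrt{t'/t}$. Since $s_a(t')\ge(t'+\kappa t'^2/t)/C$,
\[
\int_t^\infty\frac{N_a}{s_a}\le C\nu_0^2\int_1^\infty\frac{\sqrt x\,dx}{x+\kappa x^2}
\le\frac{C\nu_0^2}{\sqrt\kappa}.
\]
By \eqref{F3}, $M_a(t')\ge\exp(-C\nu_0^2/\sqrt\kappa)$ for all $t'$ in
$[t,\infty]$. Fix $\kappa$ so small that this is at least twice the right-hand side
of \eqref{far}. Then at least half of $M_a(t')$ comes from $\mathcal C_0$. Since
$|\mathcal C_0|\,\Gamma_a^\Sph\le C(\nu_0^2/\kappa)^{n/2}$, the lemma follows.
\end{proof}

\subsection{Decrease of large frequencies}

\begin{lemma}[a large frequency drops nearby]\label{lem:drop}
There exists $L\ge16$ such that, for large $t$, if $\nu_0\ge8$, then
$\nu(\cdot,Lt)\le\nu_0/4$ on $\mathcal C(\omega_1,\nu_0/\sqrt{Lt})$ for some
$\omega_1$ in $\mathcal C_0$.
\end{lemma}

\begin{proof}
In this proof constants do not depend on $L$. Given $L$, by \eqref{F1} we may take
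$t$ so large that $N(\cdot,Lt)\le2N(\cdot,t')$ for all $t'$ in $[t,Lt]$. Then
$\nu(\cdot,Lt)\le\sqrt2\,\nu(\cdot,t)$.

Lemma~\ref{lem:stay} provides $\omega_1$ in $\mathcal C_0$ with
$\ell(\omega_1,Lt)\ge-C\nu_0^2$. Let
$\mathcal C_1=\mathcal C(\omega_1,5\nu_0/\sqrt{Lt})$. By Lemma~\ref{lem:harnack}
at the times $t$ and $Lt$, we have $\ell(\cdot,t)-\ell(\cdot,Lt)\le C\nu_0^2$ on
$\mathcal C_1$. Since $s\sim t$ for $a=0$, formula \eqref{F3} gives
\[
N(\cdot,Lt)\le2+\frac{C\nu_0^2}{\log L}\le\frac{\nu_0^2}{16}
\quad\text{on }\mathcal C_1,
\]
provided that $L$ is large enough.

Let $\omega\in\mathcal C(\omega_1,\nu_0/\sqrt{Lt})$ and
$\omega'\notin\mathcal C_1$. Their distance $r$ is at least $4\nu_0/\sqrt{Lt}$, and
$\nu(\omega,t)\le3\nu_0/2$. Hence
\[
\sqrt{N(\omega',Lt)}\le\sqrt2\,\bigl(3\nu_0/2+\sqrt t\,r\bigr)\le\sqrt{Lt}\,r .
\]
So only the points of $\mathcal C_1$ matter in the supremum defining
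$\nu(\omega,Lt)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
The cap provided by Lemma~\ref{lem:drop} lies in
$\mathcal C(\omega_0,\nu_0/(2\sqrt t))$ and fills a fixed proportion of it. On this
larger cap, $\nu(\cdot,t)\ge\nu_0/2$. By Vitali's covering lemma, the set where
$\nu(\cdot,Lt)\le\nu(\cdot,t)/2$ thus has measure at least a fixed multiple of
$|\{\nu(\cdot,t)\ge8\}|$. On the whole sphere,
$\nu(\cdot,Lt)\le(1+o(1))\nu(\cdot,t)$ by \eqref{F1}. Therefore
\[
\int_\Sph\log\nu(\cdot,Lt)\le\int_\Sph\log\nu(\cdot,t)+o(1)
-\frac1C\,\bigl|\{\nu(\cdot,t)\ge8\}\bigr| .
\]
As $\log\nu$ is bounded from below, the measure of $\{\nu(\cdot,t_j)\ge8\}$ tends
to $0$ along some sequence $t_j\to+\infty$. Almost every $\omega_0$ then satisfies
$\nu(\omega_0,t_j)<8$ for infinitely many $j$.

At each of these times, the mean of $M(\cdot,\infty)$ over $\mathcal C_0$ is at
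least $M(\omega_0,t_j)/C$, by Lemma~\ref{lem:stay}. By \eqref{mono} and
Lemma~\ref{lem:harnack}, $M(\cdot,\infty)\le CM(\omega_0,t_j)$ almost everywhere on
$\mathcal C_0$. So $v_\infty\neq0$ on a fixed proportion of $\mathcal C_0$, and the
radius of this cap tends to $0$. Thus almost no point of $\Sph$ is a density point
of $\{v_\infty=0\}$. By Lebesgue's density theorem, this set has measure zero.
\end{proof}

\section{Proofs of Theorem~\ref{thm}, Proposition~\ref{prop:wake} and
Corollary~\ref{cor}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm}]
Proposition~\ref{prop:round}, applied with a smaller exponent, bounds the support
function of $\Sigma(t)$ from above and from below. This gives conclusion 1.

By Corollary~\ref{cor:limit} and Proposition~\ref{prop:ae}, for almost every
$\omega$ the profile $v(\cdot,\omega,t)$ converges in $L^2_c$ to an element
$\phi_\omega$ of $\Phi$. These profiles are uniformly Lipschitz, so the convergence
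is uniform on every half-line $[-L,+\infty)$. The cut-off equals $1$ for
$|\xi|\le t^{1/20}/2$, and for larger $\xi$ the solution tends to $0$ uniformly, by
Lemma~\ref{lem:tail}. This gives conclusion 2. In particular $\Phi$ is nonempty,
and it is finite up to translation by Lemma~\ref{lem:1d}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wake}]
Let $\mathcal F(t)=\int_{B(2ct)}(\frac12|\nabla u|^2+V(u))\,dx$. By \eqref{tail},
$\dot{\mathcal F}$ equals $-\int_{B(2ct)}|u_t|^2dx$ up to an exponentially small
error. For almost every $\omega$, the functions
$(\xi,t')\mapsto u((R(t)+\xi)\omega,t+t')$ converge locally uniformly to
$\phi_\omega(\xi-ct')$. Their time derivatives are equicontinuous, hence converge
as well. By Fatou's lemma and \eqref{gap},
\[
\liminf_{t\to+\infty}\frac1{(ct)^{n}}\int_{B(2ct)}|u_t|^2dx
\ge c^2\int_\Sph\int_\R|\phi_\omega'|^2\,d\xi\,d\omega
=-c\int_\Sph V(m_{\phi_\omega})\,d\omega .
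\]
Integrating in time gives
$\limsup(ct)^{-d}\mathcal F(t)\le\frac1d\int_\Sph V(m_{\phi_\omega})\,d\omega$. The
energy density is nonnegative outside $B(ct+C\log t)$. So its integral over $B(ct)$
is at most $\mathcal F(t)+o(t^d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the invasion speed is zero, the first alternative is the result of \cite{R3}
recalled above. Otherwise Theorem~\ref{thm} applies, and \eqref{gap} forces $m=m_+$
and $m_{\phi_\omega}=m_-$. By Proposition~\ref{prop:wake}, the mean over $B(ct)$ of
the nonnegative function $V(u)-V(m_-)$ tends to $0$. Thus $u(t\,\cdot,t)$ converges
to $m_-$ in measure on $B(c)$. It converges to $m_+$ outside $B(c)$, and it is
bounded.
\end{proof}

\section{Genericity of the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Joly and Risler \cite{JR} proved that there is a residual set $\mathcal G$ of Morse
potentials for which every travelling front invading a minimum point is bistable
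and transverse. Transversality refers to the unstable and stable manifolds of the
two limits, with the speed added as a variable.

For a Morse potential, every element of $\Phi_c(m)$ tends to a critical point at
$-\infty$, since $\frac12|\phi'|^2-V(\phi)$ has derivative $-c|\phi'|^2$. So
(H$_{\text{bist}}$) holds on $\mathcal G$. The two manifolds have dimension
$\dst+1$ in $\R^{2\dst+1}$, so their tangent spaces meet along a line. Bounded
solutions of the linearized system are therefore multiples of $\phi'$. At both
ends, the spatial exponents are either positive or less than $-c$, so that
solutions in $L^2_c$ are bounded. Thus (H$_{\text{simple}}$) also holds on
$\mathcal G$.

It remains to exclude pairs $(\phi_1,\phi_2)$ of bistable fronts with the same
speed $c$ and with $\phi_2(+\infty)=\phi_1(-\infty)$. Let us say that such a pair
has \emph{size at most $j$} if:
\begin{itemize}
\item $1/j\le c\le j$, and both profiles are bounded by $j$;
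\item $D^2V\ge1/j$ on the closed balls of radius $1/j$ centred at their limits;
\item for $|\xi|\ge j$, each profile lies in the corresponding ball.
\end{itemize}
Every pair has finite size. The last two conditions give a uniform exponential rate
of convergence at $\pm\infty$. So, along a convergent sequence of potentials, pairs
of size at most $j$ subconverge uniformly on $\R$ to a pair of size at most $j$.
The set $\mathcal N_j$ of potentials admitting such a pair is therefore closed.

Let $V\in\mathcal G$. By transversality and the implicit function theorem, each
bistable front is isolated up to translation, and has a unique continuation to
nearby potentials, with a speed of class $\mathcal C^1$. By the compactness just
noted, near $V$ the set $\mathcal N_j$ is contained in finitely many sets
$\{c_1=c_2\}$, where $c_1$ and $c_2$ are the continued speeds of a pair. Pairing
the linearized equation with $e^{c\xi}\phi'$ shows that the derivative of the speed
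of $\phi$ in the direction of a perturbation $V_1$ is
\[
\frac{c}{\int_\R e^{c\xi}|\phi'|^2\,d\xi}
\int_\R e^{c\xi}\Bigl(V_1\bigl(\phi(+\infty)\bigr)-V_1\bigl(\phi(\xi)\bigr)\Bigr)d\xi .
\]
Choose $V_1$ with values in $[0,1]$, equal to $1$ near $\phi_1(+\infty)$ and to $0$
near $\phi_2(+\infty)$. Then this derivative is positive for $\phi_1$ and
nonpositive for $\phi_2$. Each set $\{c_1=c_2\}$ is thus a hypersurface near $V$.

Since $\mathcal G$ is dense, $\mathcal N_j$ is nowhere dense. Hypothesis (G) holds
on the residual set $\mathcal G\setminus\bigcup_j\mathcal N_j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear
diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

\bibitem{CXYYZ} Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, \emph{Capacitary
trapping and Brownian escape: a sharp Hardy principle for absorbing media},
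arXiv:2608.26663.

\bibitem{dRvW} B. de Rijk and J. van Winden, \emph{Stability and dynamics of planar
fronts in reaction-diffusion systems under nonlocalized perturbations},
arXiv:2601.05832.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on
Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

\bibitem{DM} Y. Du and H. Matano, \emph{Radial terrace solutions and propagation
profile of multistable reaction-diffusion equations over $\R^N$},
arXiv:1711.00952.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of
nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech.
Anal. 65 (1977), 335--361.

\bibitem{GR} Th. Gallay and E. Risler, \emph{A variational proof of global
stability for bistable travelling waves}, Differential Integral Equations 20
(2007), 901--926.

\bibitem{Ham1} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat
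equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{Ham2} R. S. Hamilton, \emph{Monotonicity formulas for parabolic flows on
manifolds}, Comm. Anal. Geom. 1 (1993), 127--137.

\bibitem{JR} R. Joly and E. Risler, \emph{Generic transversality of travelling
fronts, standing fronts, and standing pulses for parabolic gradient systems},
arXiv:2301.02095.

\bibitem{Jon} C. K. R. T. Jones, \emph{Asymptotic behaviour of a reaction-diffusion
equation in higher space dimensions}, Rocky Mountain J. Math. 13 (1983), 355--364.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{LW} F.-H. Lin and C. Wang, \emph{Harmonic and quasi-harmonic spheres},
Comm. Anal. Geom. 7 (1999), 397--429.

\bibitem{Log} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial
upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018), 221--239.

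\bibitem{Mur} C. B. Muratov, \emph{A global variational structure and propagation
of disturbances in reaction-diffusion systems of gradient type}, Discrete Contin.
Dyn. Syst. Ser. B 4 (2004), 867--892.

\bibitem{Poo} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm.
Partial Differential Equations 21 (1996), 521--539.

\bibitem{R1} E. Risler, \emph{Global behaviour of bistable solutions for gradient
systems in one unbounded spatial dimension}, arXiv:1604.02002.

\bibitem{R2} E. Risler, \emph{Global behaviour of radially symmetric solutions
stable at infinity for gradient systems}, arXiv:1703.02134.

\bibitem{R3} E. Risler, \emph{Global behaviour of solutions stable at infinity for
gradient systems in higher space dimension: the no invasion case},
arXiv:2206.06288.

\bibitem{RR} J.-M. Roquejoffre and V. Roussier-Michon, \emph{Sharp large time
behaviour in $N$-dimensional reaction-diffusion equations of bistable type},
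arXiv:2101.07333.

\bibitem{Rou} V. Roussier, \emph{Stability of radially symmetric travelling waves
in reaction-diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21
(2004), 341--379.

\bibitem{Str} M. Struwe, \emph{On the evolution of harmonic maps in higher
dimensions}, J. Differential Geom. 28 (1988), 485--502.

\bibitem{Uch} K. Uchiyama, \emph{Asymptotic behavior of solutions of
reaction-diffusion equations with varying drift coefficients}, Arch. Rational Mech.
Anal. 90 (1985), 291--311.
\end{thebibliography}

\end{document}
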